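# A Short Proof of the Near-Linear Time for k-Nearest Neighbor Search on a Compressed Cover Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a reference set of $n$ points in a metric space. At ICML 2023, Elkin and Kurlin proved that a compressed cover tree on $R$ can be built in time $O(n\log n)$ and finds $k$ nearest neighbors of a query point in time $O((k+\log n)\log k)$, up to factors depending on expansion constants. This paper gives a short proof of both bounds with smaller factors. Instead of following a search from level to level, we count the nodes that look large from the query point, grouped by their distances to it. One depth-first traversal lists these nodes and serves both the construction and the search. An appendix derives the bound for the original search algorithm from the same metric lemmas.

## 1. The Search Problem, Past Work and New Results

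The exact $k$-nearest neighbor search takes a finite reference set $R$ in a metric space $(X,d)$ and asks for $k$ points of $R$ closest to a query point $q\in X$. Throughout, $n=|R|\geq2$ and $1\leq k\leq n$. Logarithms have base 2, and $\bar B(p,t)\subseteq X$ is the closed ball with center $p$ and radius $t$.

**Definition 1.1** (neighbor set $\mathrm{NN}_k$). Write the distances from $q$ to the points of $R$ as $d_1\leq\dots\leq d_n$. Set $\mathrm{NN}_k=\bar B(q,d_k)\cap R$.

**Problem 1.2** (exact neighbor search). For each $q$ in a finite set $Q\subseteq X$, find $k$ distinct points of $R$ at the distances $d_1,\dots,d_k$ from $q$. The total time should be near-linear in $\max\{|Q|,n\}$ when $k$ and the constants below are fixed.

**Definition 1.3** (expansion constants [2, 8, 11]). For a finite set $A\subseteq X$, the *expansion constant* $c(A)$ is the least number $c\geq2$ such that $|\bar B(p,2t)\cap A|\leq c\,|\bar B(p,t)\cap A|$ for all $p\in A$ and $t\geq0$. The *minimized expansion constant* of $R$ is
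$$c_m=\lim_{\xi\to0^+}\ \inf_{R\subseteq A\subseteq X}\ \sup_{p\in A,\ t>\xi}\frac{|\bar B(p,2t)\cap A|}{|\bar B(p,t)\cap A|}\ \geq 1,$$
where $A$ ranges over sets that have finitely many points in every ball.

**Navigating nets.** In 2004, Krauthgamer and Lee [12, Theorem 2.7] stated the query time $O(k+\log n)$ for navigating nets under a bounded expansion constant. The proof was only sketched, and the space bound of that structure depends on the dimension.

**Cover trees.** In 2006, Beygelzimer, Kakade and Langford [2] introduced cover trees, which take $O(n)$ space in any metric. Curtin [5, Section 5.3] found a gap in their time analysis. Elkin and Kurlin [7] later gave counterexamples to the faulty step.

**Compressed cover trees.** In 2023, Elkin and Kurlin closed this gap. Their main result [8, Theorem 4.9] says that, given any compressed cover tree on $R$, their algorithm finds $k$ nearest neighbors of $q$ in time
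$$O\Big(c^2\log(2k)\,\big(c_m^{10}\log n+c\,k\big)\Big),\qquad c=c(R\cup\{q\}).\tag{1}$$
We write $\log(2k)$ to include the case $k=1$.

**Further studies.** Izbicki and Shelton [10] used cover trees with one node per point and searched them depth-first, pruning by the best distance found so far. The parallel cover trees of Gu et al. [9] assume a bounded aspect ratio. In 2026, Ding et al. [6] avoided that assumption by using the randomized metric skip lists of Karger and Ruhl [11], with bounds in expectation. We know of no earlier proof of (1) other than that of Elkin and Kurlin.

**New contributions.**

- Lemma 2.7 splits $R$ into few cells, on each of which the distance to $q$ is almost constant.
- Theorem 3.2 deduces the time to build a compressed cover tree.
- Main Theorem 4.2 deduces a bound stronger than (1) by a simpler search on the same trees.
- Theorem A.2 proves (1) for the original search algorithm of [8]. Sections 2–4 do not depend on it.

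*Table 1. Deterministic worst-case times, where $c=c(R\cup\{q\})$. The space is $O(n)$.*

| Task | Bound in [8] | Bound proved here | Proof |
|---|---|---|---|
| Building a tree | $O(c(R)^2c_m^8\,n\log n)$ | $O(c(R)\,c_m^8\,n\log n)$ | Theorem 3.2 |
| One query | (1) | $O(c\,c_m^8\log n+ck+k\log k)$ | Theorem 4.2 |
| One query by the algorithm of [8] | (1) | $O(\log(2k)(c\,c_m^{10}\log n+c^3k))$ | Theorem A.2 |

Distance evaluations and arithmetic operations, including $2^i$ and $\lceil\log t\rceil$, have unit cost. Besides sorting and binary heaps, the only external result used is that the $j$ smallest of $m$ numbers can be selected in worst-case time $O(m)$ [3].

## 2. Visible Nodes of a Compressed Cover Tree

This section proves three metric lemmas that do not involve a tree, and then the key Lemma 2.7.

**Definition 2.1** (compressed cover tree [8, Definition 2.1]). A *compressed cover tree* $\mathcal T(W)$ on a finite set $W\subseteq X$ is a tree with vertex set $W$ and a root $r$. Each node $a\neq r$ has a parent $\operatorname{par}(a)$ and a *level* $l(a)\in\mathbb Z$, while $l(r)=+\infty$. Two conditions must hold.

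(a) *Cover condition:* $l(a)<l(\operatorname{par}(a))$ and $d(a,\operatorname{par}(a))\leq2^{l(a)+1}$ for all $a\neq r$.

(b) *Separation condition:* $d(a,b)>2^{\min\{l(a),l(b)\}}$ for all $a\neq b$.

In [8], the root has a finite level above all others, and raising it to $+\infty$ affects neither condition. As in [8, Definition 2.10], each node keeps its children in a list ordered from higher to lower levels. Here a node counts as its own descendant but not as its own child.

Levels strictly increase towards the root, so any descendant $x$ of a node $a\neq r$ satisfies
$$d(x,\operatorname{par}(a))\leq\sum_{j\leq l(a)}2^{j+1}=4\cdot2^{l(a)}.\tag{2}$$

Lemma 2.2 is the standard volume argument, as in [8, Lemma 2.2].

**Lemma 2.2** (packing). *Let $S\subseteq R$ lie in a ball of radius $t$ and have all pairwise distances greater than $\delta>0$. If an integer $\mu$ satisfies $2^\mu\geq4t/\delta+1$, then $|S|\leq c_m^\mu$.*

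*Proof.* Assume that $S\neq\emptyset$ and fix $\gamma>c_m$. Definition 1.3 gives a set $A\supseteq R$ such that $|\bar B(p,2s)\cap A|\leq\gamma|\bar B(p,s)\cap A|<\infty$ for all $p\in A$ and $s\geq\delta/2$. Choose $p\in S$ minimizing $m=|\bar B(p,\delta/2)\cap A|\geq1$.

The balls $\bar B(u,\delta/2)$ for $u\in S$ are disjoint and lie in $\bar B(p,2t+\delta/2)\subseteq\bar B(p,2^\mu\delta/2)$. Hence $|S|\,m\leq\gamma^\mu m$. Let $\gamma\to c_m$. ∎

For $s\in\mathbb Z$, define the *shell* $Z_s=\{x\in X: 2^s<d(q,x)\leq2^{s+1}\}$. Let $\sigma(q)$ be the number of shells that meet $R$.

Lemma 2.3 adapts the growth argument of [2, Lemma 4.2] and [8, Lemmas 2.4–2.5]. Taking a larger ball replaces their growth factor $1+1/c^2$ by $1+1/c$.

**Lemma 2.3** (few shells). *For any $q\in X$ and any finite set $A$ with $R\subseteq A\subseteq X$, we have $\sigma(q)\leq4(1+c(A)\log|A|)$.*

*Proof.* Put $c=c(A)$ and $n_s=|\bar B(q,2^s)\cap A|$. Suppose that $p\in Z_s\cap R$ and write $d(q,p)=3t$. Then $2^{s-2}<t$ and $5t<2^{s+2}$. So the ball $\bar B(p,2t)$ lies in $\bar B(q,2^{s+2})\setminus\bar B(q,2^{s-2})$, while $\bar B(p,4t)$ contains $\bar B(q,2^{s-2})$. Therefore
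$$n_{s+2}\geq n_{s-2}+|\bar B(p,2t)\cap A|\geq(1+1/c)\,n_{s-2}.$$

Let $s_1<\dots<s_m$ be indices of shells meeting $R$, all congruent modulo 4. Since $n_{s_1+2}\geq1$ and $s_j+2\leq s_{j+1}-2$, we get $|A|\geq(1+1/c)^{m-1}$. Bernoulli's inequality $(1+1/c)^c\geq2$ gives $m\leq1+c\log|A|$. Now sum over the four residues. ∎

**Lemma 2.4** (few candidates). *Let $c=c(R\cup\{q\})$. If $0\leq\theta<2^j$ for an integer $j\geq1$, then $|\bar B(q,\theta d_k)\cap R|\leq c^jk$.*

*Proof.* The case $d_k=0$ is trivial. Otherwise the ball $\bar B(q,\theta d_k/2^j)$ has radius less than $d_k$. It contains at most $k-1$ points of $R$, hence at most $k$ points of $R\cup\{q\}$. Double its radius $j$ times. ∎

The next definition transfers the opening rule of Barnes and Hut [1] to cover trees. The resulting cells are well separated from $q$, in the spirit of Callahan and Kosaraju [4]. The rule depends neither on $k$ nor on the state of any search.

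**Definition 2.5** (visible nodes and cells). Fix $q\in X$ and a tree $\mathcal T(W)$. The root is *visible*, and a node $a\neq r$ is *visible* if
$$d(q,\operatorname{par}(a))\leq24\cdot2^{l(a)}.$$
Let $V$ be the set of visible nodes. For $x\in W$, let $\pi(x)$ be the first visible node on the path from $x$ to the root, possibly $x$ itself. The *cell* of $p\in V$ is $\pi^{-1}(p)$.

**Example 2.6.** Let $W=\{0,1,100,101\}\subset\mathbb R$. The root $0$ has the children $100$ and $1$ at levels $6$ and $-1$, and $101$ is a child of $100$ at level $-1$. For $q=2$, only $101$ is invisible, because $98>24\cdot2^{-1}$. The cells are $\{0\}$, $\{1\}$ and $\{100,101\}$.

**Lemma 2.7** (visible nodes). *For any $q\in X$ and any compressed cover tree on a subset $W\subseteq R$, the following statements hold.*

*(a) $|V|\leq1+c_m^8\,\sigma(q)$.*

*(b) The set $V$ can be listed in time $O(|V|)$. After that, any cell can be traversed so that its first $j$ points take time $O(j)$.*

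*(c) Every $x\in W$ satisfies $\frac56\,d(q,\pi(x))\leq d(q,x)\leq\frac76\,d(q,\pi(x))$.*

*Proof.* (a) By the cover condition, any visible node $a$ has $d(q,a)\leq26\cdot2^{l(a)}$. If also $a\in Z_s$, then $2^{l(a)}>\delta:=2^s/26$. By the separation condition, all pairwise distances in $V\cap Z_s$ exceed $\delta$. Lemma 2.2 with $t=2^{s+1}$ and $4t/\delta+1=209\leq2^8$ gives $|V\cap Z_s|\leq c_m^8$. The only point outside all shells is $q$.

(b) The parent $p$ of a visible node $a$ is visible. Indeed, either $p=r$ or
$$d(q,\operatorname{par}(p))\leq24\cdot2^{l(a)}+2^{l(p)+1}\leq14\cdot2^{l(p)}.$$
Also, the visible children of any node form an initial segment of its list. So $V$ is listed by a depth-first traversal from the root that leaves each list at its first invisible child and keeps a pointer to that child. This takes time $O(|V|)$.

The cell of $p$ consists of $p$ and the full subtrees of its invisible children. Traverse them in preorder, starting from the kept pointer.

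(c) Let $p=\pi(x)$. If $x\neq p$, then $x$ descends from an invisible child $a$ of $p$, so (2) gives $d(x,p)\leq4\cdot2^{l(a)}<d(q,p)/6$. Apply the triangle inequality. ∎

## 3. Construction of a Tree From Visible Nodes

Algorithm 3.1 inserts points one at a time, as in [2, 8], and finds each parent among the visible nodes.

**Algorithm 3.1** (building $\mathcal T(R)$). Start with any point $r\in R$ as the root. For each remaining point $q\in R$, do the following.

1. List the set $V$ of nodes of the current tree that are visible from $q$.
2. Among all $p\in V$ with $d(q,p)\leq2^{l(p)}$, choose one closest to $q$. The root always qualifies.
3. Define $l(q)$ by $2^{l(q)}<d(q,p)\leq2^{l(q)+1}$ and insert $q$ into the list of children of $p$.

**Theorem 3.2** (construction time). *For any finite set $A$ with $R\subseteq A\subseteq X$, Algorithm 3.1 builds a compressed cover tree on $R$ in time $O(c(A)\,c_m^8\,n\log|A|)$. In particular, the time is $O(c(R)\,c_m^8\,n\log n)$.*

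*Proof.* The cover condition for $q$ holds by step 3 and the inequalities $2^{l(q)}<d(q,p)\leq2^{l(p)}$.

To check separation, take any older node $x$. If $d(q,x)>2^{l(x)}$, there is nothing to prove. Otherwise $x$ is visible, because either $x=r$ or $d(q,\operatorname{par}(x))\leq3\cdot2^{l(x)}$. Then $x$ was considered in step 2, so $d(q,x)\geq d(q,p)>2^{l(q)}$.

All children of $p$ above level $l(q)$ are visible, since $d(q,p)\leq2^{l(q)+1}$. So step 3 passes at most $|V|$ list entries. By Lemma 2.7(b), the whole insertion takes time $O(|V|)$. Lemmas 2.7(a) and 2.3 give $|V|=O(c(A)\,c_m^8\log|A|)$. ∎

## 4. A Simpler k-Nearest Neighbor Search

By Lemma 2.7(c), the visible nodes approximate all distances from $q$ at once. Algorithm 4.1 uses them to estimate $d_k$ and then inspects the nearby cells.

**Algorithm 4.1** ($k$-nearest neighbors). The input is a tree $\mathcal T(R)$, a point $q\in X$ and an integer $k$.

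1. List the set $V$ of nodes visible from $q$.
2. Select the $\min\{k,|V|\}$ nodes of $V$ closest to $q$ and sort them by distance to $q$. Traverse their cells in this order and stop at the $k$-th point $y$. Set $\rho=d(q,\pi(y))$.
3. List the union $S$ of the cells of all $p\in V$ with $d(q,p)\leq\frac75\rho$.
4. Select and output $k$ points of $S$ closest to $q$.

**Theorem 4.2** (search time). *Let $q\in X$ and $c=c(R\cup\{q\})$. Given any compressed cover tree on $R$, Algorithm 4.1 finds $k$ nearest neighbors of $q$ in time*
$$O\big(c\,c_m^8\log n+ck+k\log k\big).$$
*Since $c\geq2$ and $c_m\geq1$, this time is within the bound (1).*

*Proof.* Put $f(x)=d(q,\pi(x))$. The cells are non-empty and partition $R$. So step 2 does reach a $k$-th point, and $\rho$ is the $k$-th smallest value of $f$ on $R$, counted with multiplicity. A pointwise inequality between two functions passes to their $k$-th smallest values. Hence Lemma 2.7(c) gives
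$$\tfrac56\rho\leq d_k\leq\tfrac76\rho.$$

If $x\in\mathrm{NN}_k$, then $f(x)\leq\frac65d_k\leq\frac75\rho$, so $x\in S$. Thus the output is correct.

If $x\in S$, then $d(q,x)\leq\frac76\cdot\frac75\rho\leq\frac{49}{25}d_k$. Since $\frac{49}{25}<2$, Lemma 2.4 gives $|S|\leq ck$.

By Lemma 2.7(b) and linear-time selection, the total time is $O(|V|+k\log k+|S|)$. Finally, Lemma 2.7(a) and Lemma 2.3 for $A=R\cup\{q\}$ give $|V|=O(c\,c_m^8\log n)$. ∎

**Corollary 4.3** (solution to Problem 1.2). *For $c=\max_{q\in Q}c(R\cup\{q\})$, Problem 1.2 is solved in time*
$$O\big(c\,c_m^8(n+|Q|)\log n+|Q|\,k\,(c+\log k)\big).$$

*Proof.* Apply Theorem 3.2 with $A=R\cup\{q\}$ for one $q\in Q$, and then Theorem 4.2 for every $q\in Q$. ∎

The bounds in [8, Theorem 3.7 and Corollary 4.7] follow too. They use the *aspect ratio* $\Delta=\operatorname{diam}(R)/d_{\min}$, where $d_{\min}$ is the least distance between distinct points of $R$.

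**Corollary 4.4** (times via the aspect ratio). *Algorithm 3.1 takes time $O(c_m^8\,n\log(2\Delta))$. Algorithm 4.1 takes time $O(c_m^8\log(2\Delta)+k\log k+|\bar B(q,2d_k)\cap R|)$.*

*Proof.* For any $q\in X$, we have $d_{\min}\leq d_1+d_2\leq2d_2$. Hence $d_n\leq d_2+\operatorname{diam}(R)\leq(1+2\Delta)d_2$, so $\sigma(q)=O(\log(2\Delta))$. In the proofs above, use this estimate in place of Lemma 2.3 and the inclusion $S\subseteq\bar B(q,2d_k)$ in place of Lemma 2.4. ∎

## 5. Discussion of the Simplification and Next Steps

The proof in [8] follows a candidate set down the levels of a tree. Correctness there rests on distinctive descendant sets, their precomputed sizes, and a $\lambda$-point recomputed at each level. The time bound needs a special exit level, a witness point for each iteration, and a thinned subsequence of iterations whose witnesses move geometrically away from $q$.

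Sections 2–4 need none of these tools. Visibility is a single inequality, so there is no candidate set to maintain and no sequence of iterations to count. Each shell contains at most $c_m^8$ visible nodes, whatever their levels or branches, and only $O(c\log n)$ shells are occupied. The depth of the tree, which caused the gap in [2], never appears. The same count covers insertion and search, which [8] analyzes separately.

The constant 24 was chosen to put $S$ in a ball of radius less than $2d_k$, and we make no claim about practical speed. The question from [8] of whether trees on both $Q$ and $R$ can give a purely linear search time is not addressed here.

## References

[1] J. Barnes, P. Hut. A hierarchical $O(N\log N)$ force-calculation algorithm. *Nature* 324, 446–449, 1986.

[2] A. Beygelzimer, S. Kakade, J. Langford. Cover trees for nearest neighbor. *ICML*, 2006.

[3] M. Blum, R. Floyd, V. Pratt, R. Rivest, R. Tarjan. Time bounds for selection. *J. Comput. Syst. Sci.* 7, 448–461, 1973.

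[4] P. Callahan, S. R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. *J. ACM* 42, 67–90, 1995.

[5] R. Curtin. *Improving dual-tree algorithms.* PhD thesis, Georgia Institute of Technology, 2015.

[6] X. Ding, R. Garg, Y. Gu, Y. Sun. Parallel metric skip lists and nearest neighbor search. *SPAA*, 2026. arXiv:2606.03129.

[7] Y. Elkin, V. Kurlin. Counterexamples expose gaps in the proof of time complexity for cover trees introduced in 2006. arXiv:2208.09447, 2022.

[8] Y. Elkin, V. Kurlin. A new near-linear time algorithm for $k$-nearest neighbor search using a compressed cover tree. *ICML*, 2023. Statement numbers follow arXiv:2111.15478.

[9] Y. Gu, Z. Napier, Y. Sun, L. Wang. Parallel cover trees and their applications. *SPAA*, 2022.

[10] M. Izbicki, C. Shelton. Faster cover trees. *ICML*, 2015.

[11] D. Karger, M. Ruhl. Finding nearest neighbors in growth-restricted metrics. *STOC*, 2002.

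[12] R. Krauthgamer, J. Lee. Navigating nets: simple algorithms for proximity search. *SODA*, 2004.

## Appendix A. The Time of the Original Search Algorithm

Theorem 4.9 of [8] is stated for a specific algorithm. This appendix proves that statement from inequality (2) and Lemmas 2.2–2.4. The estimates for correctness, for one round and for the output condense those in [8]. The new step is to charge rounds directly to shells.

Let $\pi_i(x)$ be the first node of level at least $i$ on the path from $x$ to the root. Inequality (2) gives
$$d(x,\pi_i(x))\leq2^{i+1}.\tag{3}$$
The sets $\pi_i^{-1}(p)$ are the distinctive descendant sets of [8], and as there, their sizes are stored with the tree. Each size is one plus a suffix sum of subtree sizes along the list of children of $p$, so all sizes can be computed once in time $O(n)$.

**Algorithm A.1** ([8, Algorithm 4.3] in the present notation). Start with $P=\{r\}$ and $j=+\infty$. Repeat the following round.

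1. Let $i<j$ be the highest level at which a node of $P$ has a child. Let $C$ consist of $P$ and all children of its nodes at level $i$.
2. Find the least $\lambda$ such that the sets $\pi_i^{-1}(p)$ for $p\in C\cap\bar B(q,\lambda)$ contain at least $k$ points in total.
3. Set $P=C\cap\bar B(q,\lambda+2^{i+2})$.
4. If $\lambda>2^{i+2}$, or if no node of $P$ has a child below level $i$, output $k$ points of $\pi_i^{-1}(P)$ closest to $q$ and stop. Otherwise set $j=i$.

The number $\lambda$ is the distance from $q$ to the $\lambda$-point of [8]. Steps 2 and 4 keep the $k$ closest points in a binary heap. Each node of $P$ keeps a pointer to its first unread child.

**Theorem A.2** (time of the original search). *Let $c=c(R\cup\{q\})$. Algorithm A.1 finds $k$ nearest neighbors of $q$ in time $O\big(\log(2k)(c\,c_m^{10}\log n+c^3k)\big)$, which is within the bound (1).*

*Proof.* **Correctness.** We show that each round preserves the inclusion $\mathrm{NN}_k\subseteq\pi_j^{-1}(P)$, which holds initially. No node of $P$ has a child at a level strictly between $i$ and $j$. So if $\pi_j(x)=p\in P$, then $\pi_i(x)$ is $p$ or a child of $p$ at level $i$. Hence $U=\pi_i^{-1}(C)$ contains $\mathrm{NN}_k$.

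The $k$-th smallest values of $d(q,\pi_i(x))$ and $d(q,x)$ on $U$ are therefore $\lambda$ and $d_k$. By (3), we get $|\lambda-d_k|\leq2^{i+1}$. Every $x\in\mathrm{NN}_k$ then has $d(q,\pi_i(x))\leq d_k+2^{i+1}\leq\lambda+2^{i+2}$, so $\pi_i(x)$ survives step 3.

**Cost of a round.** Every round but the first starts with a set $P\subseteq\bar B(q,2^{j+3})$ of nodes of level at least $j$, because the previous round did not stop. The separation condition and Lemma 2.2 with $t/\delta=8$ give $|P|\leq c_m^6$. With $t/\delta=2$, they show that any node has at most $c_m^4$ children at level $i$. So $|C|\leq2c_m^{10}$ in every round, and a round costs $O(c_m^{10}\log(2k))$ apart from the output.

**Cost of the output.** If $\lambda\leq2^{i+2}$ in the last round, then $\pi_i^{-1}(P)=P\subseteq C$. Otherwise $d_k>2^{i+1}$, and every point of $\pi_i^{-1}(P)$ has distance from $q$ at most
$$\lambda+2^{i+2}+2^{i+1}\leq d_k+4\cdot2^{i+1}<5d_k.$$
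By Lemma 2.4, there are at most $c^3k$ such points. Each costs $O(\log(2k))$.

**Number of rounds.** In any round but the first, some node $p\in\bar B(q,2^{j+3})$ has a child $a$ at level $i$, so $2^i<d(p,a)\leq2^{i+1}$. The larger of the distances $d(q,p)$ and $d(q,a)$ lies in $(2^{i-1},2^{j+4}]$. Hence $R$ meets a shell $Z_s$ with $i-1\leq s\leq j+3$. Charge the round to this shell.

The non-empty sets $\{i+1,\dots,j\}$ of different rounds are disjoint. For a round charged to $Z_s$, this set meets $\{s-3,\dots,s+2\}$. So each shell is charged at most six times. By Lemma 2.3 for $A=R\cup\{q\}$, the number of rounds is at most $1+6\sigma(q)=O(c\log n)$. ∎
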